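\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\ball}{\mathbb{B}^d_{\aleph_0}}
\newcommand{\om}{\omega}
\newcommand{\Hw}{H^2_\omega}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}

\title{Blaschke-Singular-Outer Factorization in Weighted Fock Spaces}
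\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jury, Martin and Shamovich proved that every non-zero function in the full Fock space is the product of a non-commutative Blaschke inner function, a singular inner function and an outer function. We determine all weighted Fock spaces over the row ball in which such a factorization, with contractive division, holds for operator-valued functions with finitely many columns. The criterion is the positivity of one explicit matrix for each word. In the Hardy--Bergman scale, modelled on the kernels $(1-z\overline{w})^{-s}$, it holds exactly when $1\le s\le 3$, and outside this range even the scalar theorem fails. The original theorem is the scalar case of $s=1$. We also show that the Blaschke factor of a free analytic function exists, with no growth hypothesis, as soon as one non-zero element of the space vanishes on its variety.
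\end{abstract}

\maketitle

\section{Introduction}

A non-zero function $h$ in the Hardy space of the unit disk, $\D$, can be written as
$$h=b\cdot\sigma\cdot f,$$
where the Blaschke product $b$ carries the zeroes of $h$, the inner function $\sigma$ has no zeroes, and $f$ is cyclic for the shift. Dividing by $b$ or $\sigma$ does not increase the norm. Both $b$ and $\sigma$ are \emph{extremal functions}, that is, unit vectors in $\sM\ominus z\sM$ for a shift-invariant subspace $\sM$. For $b$, the subspace consists of the functions vanishing where $h$ does. For $\sigma$, it is generated by $h/b$.

In this form the theorem extends beyond the Hardy space. Consider the spaces with kernels $(1-z\overline w)^{-s}$, so that $s=1$ is the Hardy space and $s=2$ is the Bergman space. For $s=2$, Hedenmalm \cite{H1} found that extremal functions divide out zeroes contractively (see also \cite{DKSS}), and Aleman, Richter and Sundberg \cite{ARS} obtained a Beurling theorem and an inner-outer factorization. Contractive zero divisors and the Beurling theorem persist for $1<s\le3$ \cite{H2,Sh1,Sh2}. For $s>3$ the former fail by \cite{HZ}, and the latter by the recent work \cite{LXY}.

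In several non-commuting (NC) variables $z_1,\dots,z_d$, the role of the Hardy space is played by the full Fock space. Its Beurling theorem and inner-outer factorization are due to Popescu \cite{Po}, Arias and Popescu \cite{AP}, and Davidson and Pitts \cite{DP}. Jury, Martin and Shamovich \cite{JMS} proved the Blaschke-Singular-Outer factorization for scalar functions in NC $H^2$ and $H^\infty$, and studied the rational case in \cite{JMS2}. Kumar and Sampat \cite{KS} recently recovered this theorem from unitary realizations, and obtained Riesz-type factorizations, relative to a realization, of bounded functions on other NC balls.

The purpose of this paper is to find the exact scope of the theorem of \cite{JMS} among the weighted Fock spaces
$$\Hw=\Big\{h=\sum_{\alpha\in\F^d}h_\alpha z^\alpha\ \Big|\ \|h\|_\om^2:=\sum_\alpha\om_\alpha\|h_\alpha\|^2<\infty\Big\}.$$
Here $d\in\N$ and $\F^d$ is the free monoid on $d$ letters. A \emph{weight} is a positive function $\om$ on $\F^d$ such that
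\begin{equation}\label{weight}
\om_\emptyset=1,\qquad \sup_{\alpha\in\F^d,\ 1\le k\le d}\Big|\log\frac{\om_{\alpha k}}{\om_\alpha}\Big|<\infty,\qquad \lim_{|\alpha|\to\infty}\om_\alpha^{1/|\alpha|}=1 .
\end{equation}
Thus the right shifts are bounded above and below, and the natural domain of $\Hw$ is the NC unit row ball. We do not assume that $\om_\alpha$ depends only on the length $|\alpha|$.

To each word $w$ we attach a real symmetric matrix $\Delta^w$, indexed by $0,\dots,|w|$. For $j\le k$, write $w=\alpha\beta\gamma$ with $|\gamma|=j$ and $|\beta\gamma|=k$, and set
\begin{equation}\label{Delta}
\Delta^w_{jk}=\Delta^w_{kj}:=\om_{\alpha\beta\gamma}-\frac{\om_{\alpha\beta}\,\om_{\beta\gamma}}{\om_\beta}.
\end{equation}
We call $\om$ a \emph{Riesz weight} if every $\Delta^w$ is positive semi-definite. For the full Fock space, $\om\equiv1$, all of these matrices vanish. Blaschke, singular and outer functions are defined in Sections \ref{sec:prelim} and \ref{sec:var}. For scalar functions and $\om\equiv1$ the definitions are those of \cite{JMS}.

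\begin{thm*}[NC Blaschke-Singular-Outer factorization, Theorem \ref{main}]
A weight $\om$ is a Riesz weight if and only if every non-zero operator-valued $H$ with finitely many columns, each in vector-valued $\Hw$, factors as $H=B\cdot S\cdot F$, where $B$ is Blaschke and has the same NC variety as $H$, $S$ is singular and is extremal for the invariant subspace generated by $SF$, $F$ is outer, and
$$\|Fq\|_\om\le\|SFq\|_\om\le\|Hq\|_\om$$
for all polynomial columns $q$. If $H$ is scalar, the factors are scalar and unique up to unimodular constants.
\end{thm*}

\begin{thm*}[The Hardy--Bergman scale, Theorem \ref{scale}]
Let $s>0$ and $\om_\alpha=\binom{|\alpha|+s-1}{|\alpha|}^{-1}$. If $1\le s\le3$, then $\om$ is a Riesz weight, and $B$ generates the space of all functions vanishing on the variety of $H$. For every other $s$, the factorization above fails already for scalar $H$.
\end{thm*}

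The restriction to finitely many columns cannot be removed, even for $\om\equiv1$ (Section \ref{ss:inf}). Two further results strengthen the scalar theorem of \cite{JMS}. Corollary \ref{Hp} extends it from $p\in\{2,\infty\}$ to a scale of norms indexed by $2\le p\le\infty$. Theorem \ref{nogrowth} produces the Blaschke factor of any free analytic function whose variety is annihilated by some non-zero element of $\Hw$.

For $d=1$ and scalar functions the second theorem is known, by the works cited above, and the use of extremal functions as divisors comes from \cite{H1,ARS}. Operator-valued Bergman inner functions were studied by Olofsson \cite{Ol}. Ball and Bolotnikov \cite{BB} developed inner functions and Beurling--Lax theory for radially weighted Fock spaces, including wandering subspaces and expansive multipliers, and for $s=2$ our division and generation results overlap with that work. To our knowledge the criterion \eqref{Delta} is new even for $d=1$. It comes from an algebraic identity, which takes the place of the Green functions and operator inequalities of the one-variable theory.

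\subsection{Outline}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:var} studies the subspaces defined by NC varieties, for arbitrary weights. Section \ref{sec:div} shows that the matrices $\Delta^w$ govern division by extremal functions, and the factorization theorems follow in Section \ref{sec:main}. Section \ref{sec:ex} treats the Hardy--Bergman scale and other examples. The matrix inequalities needed there are proved in the appendix.

\section{Preliminaries: Weighted Fock spaces as spaces of NC functions}\label{sec:prelim}

Throughout, $\om$ is a weight and $\J$ is a separable Hilbert space. We write $\Hw(\J)$ for the $\J$-valued space, and $\Hw(\C^n,\J)$ for the series with coefficients in $\mathcal L(\C^n,\J)$ whose $n<\infty$ columns lie in $\Hw(\J)$. Such coefficients carry the Hilbert--Schmidt norm. For $\om\equiv1$ we write $H^2$ and $\|\cdot\|_2$. Products are products of formal power series.

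For a series $g$, let $g_{[k]}$ be its homogeneous part of degree $k$, and set
$$g_r:=\sum_kr^kg_{[k]},\qquad |g|_r:=\sum_kr^k\|g_{[k]}\|_2,\qquad \partial_\gamma g:=\sum_\alpha g_{\alpha\gamma}z^\alpha .$$
Thus $g=g(0)+\sum_{k=1}^d(\partial_kg)z_k$. Let $\sO_r$ be the set of series, of the size dictated by the context, with $|g|_r<\infty$, and let $\sO=\bigcap_{0<r<1}\sO_r$. These classes are preserved by each $\partial_\gamma$.

As in \cite{JMS}, $\ball$ denotes the set of rows $Z=(Z_1,\dots,Z_d)$ of operators on $\C^m$ with $\|Z\|<1$, where $m\in\N\cup\{\infty\}$ and $\C^\infty=\ell^2$. It contains $rL$ for $0<r<1$, where $L_k$ is left multiplication by $z_k$ on $H^2$. Put $g(Z)=\sum Z^\alpha\otimes g_\alpha$ and $\underline\om_k=\min_{|\alpha|=k}\om_\alpha$. The row $(Z^\alpha)_{|\alpha|=k}$ has norm at most $\|Z\|^k$, and we have the elementary estimates
\begin{equation}\label{basic}
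|fg|_r\le|f|_r|g|_r,\qquad \|g(Z)\|\le|g|_{\|Z\|},\qquad \|g_{[k]}\|_2\le\underline\om_k^{-1/2}\|g\|_\om .
\end{equation}
By \eqref{weight}, it follows that $\Hw\subset\sO$ and that point evaluations are bounded. Moreover, a bounded sequence in $\Hw(\J)$ whose coefficients converge in norm converges in every $|\cdot|_r$, $r<1$.

\subsection{Invariant subspaces and extremal functions}
An \emph{invariant subspace} is a closed subspace $\sM\subseteq\Hw(\J)$ with $\sM z_k\subseteq\sM$ for all $k$. The right shifts are bounded below and have orthogonal ranges, so
\begin{equation}\label{wold}
\sM=\sW(\sM)\oplus\sM z_1\oplus\dots\oplus\sM z_d,
\end{equation}
which defines the \emph{wandering space} $\sW(\sM)$. An \emph{extremal function} of $\sM$ is a series $G$ with coefficients in $\mathcal L(\E,\J)$, for some Hilbert space $\E$, such that $e\mapsto Ge$ is a unitary from $\E$ onto $\sW(\sM)$. It exists, and is unique up to a constant unitary right factor. Every extremal function is \emph{inner}, meaning that
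$$\ip{Ge}{Ge'z^\alpha}_\om=\delta_{\alpha,\emptyset}\ip{e}{e'},\qquad e,e'\in\E,\ \alpha\in\F^d .$$

We write $[H]$ for the invariant subspace generated by the columns of $H$, and call $H\in\Hw(\C^n,\J)$ \emph{outer} if $[H]=\Hw(\J)$. A vector in $\sW([H])$ which is orthogonal to the columns of $H$ is orthogonal to $[H]$. Hence
\begin{equation}\label{cycdim}
\dim\sW([H])\le n .
\end{equation}
When $\om\equiv1$, a function $G$ is inner exactly when left multiplication by $G$, denoted $G(L)$, is an isometry. In this case the NC Beurling theorem \cite{Po,DP} states that $\sM=G\cdot H^2(\E)$ whenever $G$ is extremal for $\sM$.

\section{NC Varieties}\label{sec:var}

\begin{defn}
Let $H\in\sO$ have coefficients in $\mathcal L(\C^n,\J)$. Its \emph{NC variety} and \emph{singularity space} are
\begin{align*}
\Sing(H)&:=\{(Z,y)\mid Z\in\ball\text{ acts on }\C^m,\ y\in\C^m\otimes\J,\ H(Z)^*y=0\},\\
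\sS(H)&:=\{h\in\Hw(\J)\mid h(Z)^*y=0\text{ for all }(Z,y)\in\Sing(H)\}.
\end{align*}
We call $H$ \emph{zero-free} if every $H(Z)$ has dense range. An inner function $G$ is \emph{Blaschke} if it is extremal for $\sS(G)$, and \emph{singular} if it is zero-free.
\end{defn}

The space $\sS(H)$ is invariant, and it is all of $\Hw(\J)$ exactly when $H$ is zero-free. It contains $[H]$ if $H\in\Hw(\C^n,\J)$, so outer functions are zero-free. If $U$ is zero-free then $\Sing(BU)=\Sing(B)$. Consequently,
\begin{equation}\label{Bdet}
\text{if $H=BU$ with $B$ Blaschke and $U$ zero-free, then $B$ is extremal for $\sS(H)$.}
\end{equation}

The next lemma is a local, vector-valued form of the analytic Nullstellensatz of Augat, Martin and Shamovich \cite{AMS}. The idea of evaluating at $rL$ is from \cite{JMS}.

\begin{lemma}\label{null}
A function $h\in\Hw(\J)$ belongs to $\sS(H)$ if and only if, for every $r<1$, there is a $\C^n$-valued $u\in\sO_r$ with $h=Hu$.
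\end{lemma}
\begin{proof}
Sufficiency is clear. Let $h\in\sS(H)$ and $r<\rho<1$. If $y$ is orthogonal to the range of $H(\rho L)$, then $y\perp h(\rho L)1=h_\rho$. So $h_\rho$ lies in the invariant subspace of the unweighted space $H^2(\J)$ generated by $H_\rho$. By the NC Beurling theorem and \eqref{cycdim},
$$H_\rho=\Theta F,\qquad h_\rho=\Theta g,$$
where $F\in H^2(\C^n,\C^N)$ is outer, $g\in H^2(\C^N)$ and $N\le n$. Put $t=r/\rho$. As $F$ is outer, there is a matrix polynomial $P$ with $|I-FP|_t<1$. The geometric series gives $Q=(FP)^{-1}\in\sO_t$, and then $h_\rho=H_\rho PQg$. Take $u=(PQg)_{1/\rho}$.
\end{proof}

\begin{prop}\label{index}
Let $H\in\sO$ have $n$ columns and let $B$ be extremal for $\sS(H)$. Then $B$ has at most $n$ columns. For all $r<1$ sufficiently close to $1$, the only $u\in\sO_r$ with $Bu=0$ is $u=0$.
\end{prop}
\begin{proof}
Let $\sW=\sW(\sS(H))$ and
$$\mathscr C_r:=\{h\in\sW\mid h=Hu\text{ for some }u\in\sO_r\text{ with }u(0)=0\}.$$
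These linear spaces decrease as $r\uparrow1$. If $h$ lies in all of them, then $\partial_kh\in\Hw(\J)$ and $\partial_kh=H\partial_ku$, so $\partial_kh\in\sS(H)$ by Lemma \ref{null}. Then $h=\sum(\partial_kh)z_k$ is orthogonal to $\sW$. Therefore
\begin{equation}\label{Cr}
\bigcap_{r<1}\mathscr C_r=\{0\}.
\end{equation}
By Lemma \ref{null}, a subspace of $\sW$ of dimension $n+1$ would meet every $\mathscr C_r$ non-trivially. Being finite-dimensional, it would then meet their intersection non-trivially. Hence $\dim\sW\le n$.

Next, the finite-dimensional spaces $\mathscr K_r=\{u(0)\mid u\in\sO_r,\ Bu=0\}$ also decrease. Write $B=HV$ with $V\in\sO_r$. If $u\in\sO_r$ and $Bu=0$, then $Bu(0)=HV(u(0)-u)\in\mathscr C_r$. By \eqref{Cr}, $\bigcap\mathscr K_r=\{0\}$, so $\mathscr K_r=\{0\}$ for $r$ close to $1$. For such $r$, the equation $Bu=0$ forces $u(0)=0$, and therefore $B\partial_ku=0$ for every $k$. By induction, all coefficients of $u$ vanish.
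\end{proof}

\begin{cor}\label{poly}
An inner matrix polynomial $G$ is Blaschke, and $Gu\ne0$ for every non-zero formal series $u$.
\end{cor}
\begin{proof}
If $u$ is a formal series with $\|Gu\|_\om<\infty$, then $\ip{Ge}{Gu}_\om=\ip e{u(0)}$, since $u$ may be replaced by a Taylor polynomial of high degree. By Lemma \ref{null}, the columns of $G$ therefore lie in $\sW(\sS(G))$, and by Proposition \ref{index} they span it. The same formula shows that $Gu=0$ forces $u(0)=0$, and we conclude by induction as before.
\end{proof}

\section{Contractive division}\label{sec:div}

For a real symmetric matrix $A$ and a tuple $x=(x_j)$ of Hilbert space vectors, put $A[x]=\sum A_{jk}\ip{x_j}{x_k}$.

\begin{lemma}\label{identity}
Let $\sM$ be invariant and $M\in\N$. Suppose that $g^\gamma\in\sW(\sM)$ for $|\gamma|<M$, that $g^\gamma\in\sM$ for $|\gamma|=M$, and that $g^\gamma=0$ for $|\gamma|>M$. For $w=\alpha\gamma$, let $x^w_{|\gamma|}=(g^\gamma)_\alpha$. Then
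$$\Big\|\sum_\gamma g^\gamma z^\gamma\Big\|_\om^2=\sum_\gamma\om_\gamma\|g^\gamma\|_\om^2+\sum_w\Delta^w[x^w].$$
\end{lemma}
\begin{proof}
The coefficient of $z^w$ in $h=\sum g^\gamma z^\gamma$ is $h_w=\sum_jx^w_j$. By \eqref{Delta},
$$\om_w\|h_w\|^2-\Delta^w[x^w]=\sum_{w=\alpha\gamma}\om_\gamma\om_\alpha\|(g^\gamma)_\alpha\|^2
+2\operatorname{Re}\sum_{\substack{w=\alpha\beta\gamma\\ \beta\ne\emptyset}}\frac{\om_{\beta\gamma}}{\om_\beta}\,\om_{\alpha\beta}\ip{(g^\gamma)_{\alpha\beta}}{(g^{\beta\gamma})_\alpha}.$$
Sum over $w$. In the last term only the finitely many pairs $(\beta,\gamma)$ with $|\beta\gamma|\le M$ contribute. For each of them, the sum over $\alpha$ converges absolutely to a multiple of $\ip{g^\gamma}{g^{\beta\gamma}z^\beta}_\om$. This is zero, because $\beta\neq\emptyset$ and $|\gamma|<M$.
\end{proof}

For an inner $G$ and a series $u$, define
$$E_G(u):=\sum_w\Delta^w[x^w],\qquad\text{where } x^w_{|\gamma|}=G_\alpha u_\gamma\text{ for }w=\alpha\gamma .$$
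If $\om$ is a Riesz weight, this is a sum of non-negative terms. For any weight, Lemma \ref{identity} with $\sM=[G]$ gives
\begin{equation}\label{energy}
\|Gq\|_\om^2=\|q\|_\om^2+E_G(q)\qquad\text{for all polynomials }q .
\end{equation}

\begin{thm}\label{division}
Let $\om$ be a Riesz weight and let $G$ be extremal for an invariant subspace $\sM$. There is a linear contraction $D_G:\sM\to\Hw(\E)$ which commutes with the right shifts and satisfies $D_G(Ge)=e$ and $G\cdot D_Gh=h$. Moreover,
\begin{equation}\label{divineq}
\|D_Gh\|_\om^2+E_G(D_Gh)\le\|h\|_\om^2,\qquad h\in\sM .
\end{equation}
\end{thm}
\begin{proof}
Starting from $h^\emptyset=h$, use \eqref{wold} to define $u_\gamma\in\E$ and $h^{k\gamma}\in\sM$ recursively by
$$h^\gamma=Gu_\gamma+\sum_kh^{k\gamma}z_k .$$
Set $D_Gh=u=\sum u_\gamma z^\gamma$. By construction $D_G$ is linear, $D_G(Ge)=e$ and $D_G(hz_k)=(D_Gh)z_k$. For every $M$,
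$$h=\sum_{|\gamma|<M}Gu_\gamma z^\gamma+\sum_{|\gamma|=M}h^\gamma z^\gamma,$$
so $h=Gu$. Apply Lemma \ref{identity} to this expansion, and discard the terms with $|\gamma|=M$ or $|w|\ge M$, which are non-negative. Letting $M\to\infty$ gives \eqref{divineq}.
\end{proof}

Conversely, each individual matrix $\Delta^w$ can be detected by an inner function.

\begin{prop}\label{test}
If $\om$ is not a Riesz weight, there are an inner matrix polynomial $G$ and a polynomial column $q$ with $\|Gq\|_\om<\|q\|_\om$.
\end{prop}
\begin{proof}
Choose a word $w$, of length $m$, and $x\in\mathbb R^{m+1}$ with $\Delta^w[x]<0$. Write $w=\alpha_j\gamma_j$ with $|\gamma_j|=j$, and $\gamma_k=\beta_{jk}\gamma_j$ for $j\le k$. Let $\epsilon_*,\epsilon_0,\dots,\epsilon_m$ be an orthonormal basis of $\C^{m+2}$, and put
$$g_j:=x_j\epsilon_*z^{\alpha_j}+\sum_{i=j}^my_{ji}\,\epsilon_iz^{\beta_{ji}},\qquad0\le j\le m .$$
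Here $y_{jj}=T$ is a large positive number, and the other real numbers $y_{ji}$ are to be chosen. Comparing monomials shows that $\ip{g_j}{g_kz^\beta}_\om=0$ unless $j\le k$ and $\beta=\beta_{jk}$. For $j<k$,
$$\ip{g_j}{g_kz^{\beta_{jk}}}_\om=\om_{\alpha_j}x_jx_k+T\om_{\beta_{jk}}y_{jk}+\sum_{i>k}\om_{\beta_{ji}}y_{ji}y_{ki}.$$
For $k=m,m-1,\dots,1$ in turn, choose the $y_{jk}$, $j<k$, so that these expressions vanish. Then $y_{jk}=O(T^{-1})$, and the matrix $G$ with columns $Ge_j=g_j/\|g_j\|_\om$ is inner.

Let $q=\sum_j\|g_j\|_\om e_jz^{\gamma_j}$. Since $g_jz^{\gamma_j}=x_j\epsilon_*z^w+\sum_iy_{ji}\epsilon_iz^{\gamma_i}$, equation \eqref{energy} reads
$$\|Gq\|_\om^2-\|q\|_\om^2=\Delta^w[x]+\sum_{i=0}^m\Delta^{\gamma_i}[(y_{0i},\dots,y_{ii})].$$
The last row and column of each $\Delta^{\gamma_i}$ vanish, as one sees by taking $\alpha=\emptyset$ in \eqref{Delta}. So the entries $y_{ii}=T$ do not contribute, and the right side is $\Delta^w[x]+O(T^{-2})$. This is negative for large $T$.
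\end{proof}

\section{NC Blaschke-Singular-Outer Factorization}\label{sec:main}

All factors in this section have finitely many columns.

\begin{thm}[NC Blaschke-Singular-Outer factorization]\label{main}
For a weight $\om$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\om$ is a Riesz weight.
\item[(ii)] For all $n$ and $\J$, every non-zero $H\in\Hw(\C^n,\J)$ factors as $H=BSF$, where $B$ is Blaschke, $\Sing(B)=\Sing(H)$, $S$ is singular and extremal for $[SF]$, $F$ is outer, and
$$\|Fq\|_\om\le\|SFq\|_\om\le\|Hq\|_\om$$
for all $\C^n$-valued polynomials $q$.
\item[(iii)] Every non-zero matrix polynomial $H$ factors as $H=BU$, where $B$ is Blaschke, $U$ is zero-free, and $\|Ue\|_\om\le\|He\|_\om$ for all constant vectors $e$.
\end{enumerate}
In \textup{(ii)}, the functions $B$, $SF$ and $S$ are unique up to constant unitary factors, and so is $F$ if $S$ is square or $\om\equiv1$. If $n=1$, or if $H(Z)$ is injective at some point $Z$ of finite size, then $S$ and $F$ are $n\times n$ and $S^{-1}\in\sO$.
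\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Let $B$ be extremal for $\sS(H)$. By Proposition \ref{index} it has $N\le n$ columns. Applying Theorem \ref{division} to each column of $H$ gives $U\in\Hw(\C^n,\C^N)$ with $H=BU$ and $Uq=D_B(Hq)$. In particular $N\ge1$ and $\|Uq\|_\om\le\|Hq\|_\om$.

For $r<1$, Lemma \ref{null} gives $V\in\sO_r$ with $B=HV=BUV$. If $r$ is close to $1$, Proposition \ref{index} implies that
\begin{equation}\label{UV}
UV=I_N .
\end{equation}
Thus every $U(Z)$ is surjective. Hence $\Sing(B)=\Sing(H)$, and $B$ is Blaschke.

Let $S$ be extremal for $[U]$. By \eqref{cycdim} it has $N'\le n$ columns. Dividing again gives $U=SF$ with $Fq=D_S(Uq)$, so $\|Fq\|_\om\le\|Uq\|_\om$. Every $S(Z)$ is surjective because $U(Z)$ is, so $S$ is singular. By continuity $D_S$ maps $[U]$ into $[F]$. Therefore $[F]$ contains every constant $e=D_S(Se)$, and $F$ is outer.

(ii)$\Rightarrow$(iii). Take $U=SF$.

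(iii)$\Rightarrow$(i). Let $G$ be an inner matrix polynomial and $q$ a polynomial column. Apply (iii) to the block row $H=(G,Gq)=G\cdot(I,q)$. The function $(I,q)$ is zero-free, and $G$ is Blaschke by Corollary \ref{poly}. By \eqref{Bdet}, $B=GW$ for a constant unitary $W$, and then $WU=(I,q)$ by Corollary \ref{poly}. Comparing last columns gives $\|q\|_\om\le\|Gq\|_\om$. By Proposition \ref{test}, $\om$ is a Riesz weight.

For uniqueness, consider any factorization as in (ii). By \eqref{Bdet}, $B$ is determined up to a constant unitary. Once $B$ is fixed, Proposition \ref{index} determines $U=SF$, and hence the extremal function $S$ of $[U]$ up to a constant unitary. If $\om\equiv1$, then $S(L)$ is an isometry, so $F$ is determined. If $S$ is square, the surjective matrix $S(0)$ is invertible. So $S$ has a formal inverse and $F=S^{-1}U$. By \eqref{UV}, $S^{-1}=FV\in\sO_r$ for all $r$ close to $1$.

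Finally, $1\le N\le N'\le n$, since $S(0)$ is surjective. If $H(Z)$ is injective at a point of finite size, then so is $U(Z)$, and $N\ge n$. In this case, and when $n=1$, we get $N=N'=n$.
\end{proof}

\subsection{The NC Hardy spaces}
Let $\om\equiv1$. The inequalities in (ii) are then equalities. The condition that $S$ be extremal for $[SF]$ is automatic, as $[SF]=S\cdot[F]=\Ran S(L)$. So Theorem \ref{main} gives existence and uniqueness of the factorization for every non-zero $H\in H^2(\C^n,\J)$.

To include the bounded case of \cite{JMS}, define, for scalar $H\in H^2$ and $2\le p\le\infty$,
$$\|H\|_{H^p}:=\sup_{Z\in\ball,\ \|v\|\le1}\big\|\zeta\mapsto H(\zeta Z)v\big\|_{L^p(\partial\D)},$$
with respect to normalized arc length. For $p=\infty$ this is the supremum norm.

\begin{cor}\label{Hp}
One has $\|H\|_{H^2}=\|H\|_2$. If $H=BSF$ as above, then $\|F\|_{H^p}=\|H\|_{H^p}$ for all $2\le p\le\infty$.
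\end{cor}
\begin{proof}
We claim that $\|H\|_{H^p}$ is the supremum of the $L^p$ norms of $\zeta\mapsto\|H_\zeta q\|_2$ over vector-valued polynomials $q$ with $\|q\|_2\le1$. For one inequality, take $Z=rL\otimes I$ and $v=q$, and let $r\uparrow1$. For the other, let $Z$ act on $\C^m$, and define $C:H^2(\C^m)\to\C^m$ by $C(xz^\alpha)=Z^\alpha(I-ZZ^*)^{1/2}x$. This is the adjoint of Popescu's Poisson kernel, and a telescoping sum gives $CC^*=I$. The vectors $Cq$ are therefore dense in the unit ball of $\C^m$, and $H(\zeta Z)Cq=C(H_\zeta q)$. This proves the claim.

For $p=2$, the mean of $\|H_\zeta q\|_2^2$ is $\sum_k\|H_{[k]}q\|_2^2=\|H\|_2^2\|q\|_2^2$. In general, $\|H_\zeta q\|_2=\|F_\zeta q\|_2$ because $(BS)_\zeta$ is inner.
\end{proof}

\subsection{Functions of unrestricted growth}
Horowitz \cite{Ho} proved that every subset of a Bergman zero set is again a zero set. The next theorem is an NC version of this fact. For $d=1$ and $\om\equiv1$, the quantity $m(r)$ below is the geometric mean of $|f_r|$ on the circle, so (a) is Blaschke's condition and the last assertion is Jensen's formula. Kumar and Sampat \cite[Theorem D]{KS} characterize the varieties of bounded NC functions by a Blaschke condition together with a saturation condition, which excludes forced extra zeroes. The theorem shows that the variety of a function in $\sO$ never forces extra zeroes, unless it forces vanishing everywhere.

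\begin{thm}\label{nogrowth}
Let $\om$ be a Riesz weight, let $f\in\sO$ be scalar and non-zero, and put
$$m(r):=\inf\{\|f_rq\|_\om\mid q\text{ a polynomial},\ q(0)=1\}.$$
The following are equivalent:
\begin{enumerate}
\item[(a)] $\liminf_{r\uparrow1}m(r)<\infty$;
\item[(b)] $\sS(f)\ne\{0\}$;
\item[(c)] $f=BU$, where $B$ is a scalar Blaschke function and $U,U^{-1}\in\sO$.
\end{enumerate}
In this case $\lim_{r\uparrow1}m(r)=|U(0)|$.
\end{thm}
\begin{proof}
The ring of scalar series has no zero divisors, so Lemma \ref{null} gives $\sS(f)=f\sO\cap\Hw$.

(c)$\Rightarrow$(a). If $q_k$ are the Taylor polynomials of $U(0)(U^{-1})_r$, then $f_rq_k\to U(0)B_r$ in $|\cdot|_t$ for $1<t<1/r$, and hence in $\Hw$. Thus $m(r)\le|U(0)|$.

(a)$\Rightarrow$(b). Choose $r_i\uparrow1$ and polynomials $q_i$ with $q_i(0)=1$ such that $\|f_{r_i}q_i\|_\om\to\liminf m(r)$ and $f_{r_i}q_i$ converges weakly, say to $h$. The lowest non-zero homogeneous parts of $h$ and $f$ agree. If $(Z,y)\in\Sing(f)$, evaluating $f_{r_i}q_i$ at $Z/r_i$ and passing to the limit gives $h(Z)^*y=0$. So $h\in\sS(f)$, and $h=fu$ with $u(0)=1$. If (c) also holds, then $D_Bh=Uu$, so $|U(0)|\le\|h\|_\om\le\liminf m(r)$. This proves the last assertion.

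(b)$\Rightarrow$(c). Let $B$ be extremal for $\sS(f)$. It is a non-zero scalar function, by Proposition \ref{index} and Theorem \ref{division}. Write $B=fV$ with $V\in\sO$. By \eqref{Cr}, $V(0)\neq0$, so $V$ has a formal inverse $U$, and $f=BU$. It suffices to prove that $U\in\sO$, since then $\Sing(B)=\Sing(f)$. Fix $R>1$ and put
$$a_k:=R^{-k}\|U_{[k]}\|_2,\qquad A_n:=R^n\max_{k\le n}a_k\ \ge\ R^n|U(0)| .$$
We must show that $(a_k)$ is bounded.

For $\gamma\ne\emptyset$, comparing coefficients in $f=BU$ gives
\begin{equation}\label{leibniz}
B\,\partial_\gamma U=\partial_\gamma f-\sum_{\gamma=\beta\delta,\ \beta\ne\emptyset}(\partial_\beta B)U_\delta .
\end{equation}
The same formula for $1=VU$ shows that $V\partial_\gamma U\in\sO$, so $B\partial_\gamma U\in f\sO$. Divide \eqref{leibniz} by $A_n$ and arrange the equations with $|\gamma|=n$ in a column, written as
$$Bg_n=e_n-b_n,\qquad g_n=A_n^{-1}(\partial_\gamma U)_{|\gamma|=n},\qquad e_n=A_n^{-1}(\partial_\gamma f)_{|\gamma|=n}.$$
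For $1/R<t<1$ we have $|e_n|_t\le A_n^{-1}t^{-n}|f|_t\to0$. The diagonal entries of \eqref{Delta} give $\om_\alpha\om_\beta\le\om_{\alpha\beta}$, so that $\sum_{|\beta|=k}\|\partial_\beta B\|_\om^2\le\underline\om_k^{-1}$. Grouping the terms of $b_n$ by $k=|\beta|$, we obtain
$$\|b_n\|_\om\le\sum_{k=1}^n\underline\om_k^{-1/2}\frac{\|U_{[n-k]}\|_2}{A_n}\le\sum_{k\ge1}\underline\om_k^{-1/2}R^{-k}=:C<\infty .$$

Enumerate the words. By Gram--Schmidt, we can embed $\C^{d^n}$ isometrically in $\ell^2$ so that, for every $i$, the $i$th coefficient of $b_n$ lies in the span of the first $i$ basis vectors. Regard $g_n,e_n,b_n$ as $\ell^2$-valued in this way. Every subsequence now has a further subsequence along which the coefficients of $b_n$ converge in norm to those of some $b$, with $\|b\|_\om\le C$. Along it, $|Bg_n+b|_t\to0$ for all $t<1$. The entries of $Bg_n$ lie in $f\sO$, so those of $b$ lie in $\sS(f)$. By Theorem \ref{division}, $-b=Bg$ with $\|g\|_\om\le C$.

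Let $\alpha$ be a shortest word with $B_\alpha\neq0$. Then $(Bg)_{\alpha\gamma}-B_\alpha g_\gamma$ is a fixed linear combination of the $g_\delta$ with $|\delta|<|\gamma|$, and likewise for $g_n$. By induction on $|\gamma|$, $g_n\to g$ coefficientwise along our subsequence. Since $\|(g_n)_{[K]}\|_2=\|U_{[n+K]}\|_2/A_n$, we conclude that for every fixed $K$,
$$\limsup_{n\to\infty}\frac{a_{n+K}}{\max_{k\le n}a_k}\le CR^{-K}\underline\om_K^{-1/2}.$$
Choose $K\ge1$ so that the right side is less than $1$. Then $a_{n+K}\le\max_{k\le n}a_k$ for all large $n$, and $(a_k)$ is bounded.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Hardy--Bergman scale}
For $s>0$, let $\om_\alpha=\om_{|\alpha|}$, where
\begin{equation}\label{std}
\om_n=\frac{n!}{(s)_n},\qquad (s)_n=s(s+1)\cdots(s+n-1).
\end{equation}

\begin{thm}\label{scale}
If $1\le s\le3$, then \eqref{std} is a Riesz weight, and every invariant subspace of $\Hw(\J)$ is generated by its extremal function. In particular, $[B]=\sS(H)$ and $[S]=[SF]$ in Theorem \ref{main}.

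If $s\notin[1,3]$, some non-zero scalar $H\in\Hw$ has no factorization $H=BU$ with $B$ Blaschke, $U$ zero-free and $\|U\|_\om\le\|H\|_\om$.
\end{thm}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $M\in\N$, let $\Phi_M$ be the diagonal matrix with entries $\chi(j/M)$. The following proposition is proved in Appendix \ref{app}.

\begin{prop}\label{matrix}
There is an absolute constant $C_0\ge1$ such that, for $1\le s\le3$ and all $w$ and $M$,
$$\Delta^w\ge0\qquad\text{and}\qquad\Phi_M\Delta^w\Phi_M\le C_0\Delta^w .$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{scale}]
Let $1\le s\le3$, so that $\om$ is a Riesz weight. Let $G$ be extremal for $\sM$, let $h\in\sM$, and put $u=D_Gh$ and $q_M=\sum_j\chi(j/M)u_{[j]}$. By \eqref{energy}, Proposition \ref{matrix} and \eqref{divineq},
$$\|Gq_M\|_\om^2=\|q_M\|_\om^2+E_G(q_M)\le\|u\|_\om^2+C_0E_G(u)\le C_0\|h\|_\om^2 .$$
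The coefficients of $Gq_M$ agree with those of $h$ up to degree $M$. So $Gq_M\to h$ weakly, and $h\in[G]$.

For the second assertion, note that by \eqref{Bdet} a scalar $H$ has at most one factorization into a Blaschke and a zero-free factor, up to unimodular constants. If $s<1$, take $B=\sqrt s\,z_1$, which is Blaschke by Corollary \ref{poly}, and $U=1+z_1/2$. Then
$$\|BU\|_\om^2=1+\frac1{2(s+1)}<1+\frac1{4s}=\|U\|_\om^2 .$$

For $s>3$ we use one-point extremal functions, following \cite{HZ}. For $b\in\D$, the function $K_b=(1-\overline bz_1)^{-s}$ reproduces the value at $(b,0,\dots,0)$. Let $0<a<1$ and
$$G:=\frac{1-\eta^s}{\sqrt{1-(1-a^2)^s}},\qquad \eta:=\frac{1-a^2}{1-az_1}=1+a\,\frac{z_1-a}{1-az_1}.$$
Then $G$ is a unit vector in $\sM=\sS(z_1-a)$. It is a linear combination of $1$ and $K_a$, and so is orthogonal to each $\sM z_k$. Hence it is extremal for $\sM$. As a function of $z_1$, $\eta$ maps $\D$ onto the disk $|\eta-1|<a$.

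If $G$ has a zero in $\D$ other than its simple zero at $a$, then $H=z_1-a$ has no factorization. This happens for $s>6$ and $a$ near $1$, since $|e^{2\pi i/s}-1|<1$. If $G$ has no other zero, then $G/(z_1-a)$ is invertible in $\sO$, so $G$ is Blaschke, and we take $H=GK_b$. On functions of $z_1$ the squared norm is a multiple of $\int_\D|\cdot|^2(1-|z_1|^2)^{s-2}dA$. Hence $\|GK_b\|_\om/\|K_b\|_\om\to|G(\zeta)|$ as $b\to\zeta\in\partial\D$, and it suffices to find $a$ and $\zeta$ with $|G(\zeta)|<1$ when $3<s\le6$.

Letting $a\uparrow1$, we need a point $\eta=2e^{i\varphi}\cos\varphi$, $0<\varphi<\pi/2$, with $|1-\eta^s|<1$. This inequality reads $(2\cos\varphi)^s<2\cos s\varphi$. It holds for $\varphi$ near $\pi/2$ if $3<s<5$, and for $\varphi=2\pi/s$ if $5\le s\le6$.
\end{proof}

\subsection{Further Riesz weights}
If $\om$ is a Riesz weight, so is $\om^\theta$ for $0<\theta<1$. Indeed, the entries of $\Delta^w/\om_w$ lie in $(-1,1)$, and passing to $\om^\theta$ applies the function $1-(1-x)^\theta$ to each entry. This function has non-negative Taylor coefficients, so the Schur product theorem applies. For a non-radial example, take \eqref{std} with $1<s\le3$ and replace $|\alpha|$ by the number of occurrences of the letter $1$ in $\alpha$. The resulting matrices are obtained from those in Proposition \ref{matrix} by repeating rows and columns.

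\subsection{Infinitely many columns}\label{ss:inf}
Let $d\ge2$ and $\om\equiv1$. The definitions of Section \ref{sec:var} make sense for bounded multipliers with infinitely many columns. Let $V=(z_1^kz_2)_{k\ge0}$, an inner row, and let $\Theta$ be its restriction to the hyperplane
$$\E=\Big\{c\in\ell^2\ \Big|\ \sum_k\frac{c_k}{k+1}=0\Big\}.$$
If $(Z,y)\in\Sing(\Theta)$, then for each vector $v$ the sequence $\ip{y}{Z_1^kZ_2v}$ is a multiple of $1/(k+1)$. It also decays geometrically, so it vanishes. Thus $\Sing(\Theta)=\Sing(V)$. Evaluating at $rL$ shows that $h_r\in\Ran V(L)$ for $h\in\sS(V)$. This range is spanned by monomials, so $\sS(V)=\Ran V(L)$.

Suppose that $\Theta=BU$ for multipliers $B$ and $U$, with $B$ Blaschke and $U$ zero-free. By \eqref{Bdet} we may take $B=V$. Then $U$ is the constant inclusion of $\E$ in $\ell^2$, which is not zero-free. So the inner row $\Theta$ has no Blaschke-Singular-Outer factorization.

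\section{Outlook}

The proof that extremal functions generate uses the second inequality of Proposition \ref{matrix}, which we have established only in the Hardy--Bergman scale.

\begin{quest}
Does $[B]=\sS(H)$ hold for every Riesz weight?
\end{quest}

The test functions of Proposition \ref{test} are matrix-valued. In the Hardy--Bergman scale the scalar and matrix theorems have the same range of validity, but we do not claim this for general weights.

\begin{quest}
For which weights does Theorem \ref{main}(ii) hold for all scalar functions?
\end{quest}

\appendix
\section{The matrices $\Delta^w$ in the Hardy--Bergman scale}\label{app}

Let $n=|w|$. The rows and columns of $\Delta^w$ with index $0$ or $n$ vanish. We may therefore assume that $n\ge2$, and index all matrices by $1,\dots,n-1$. Vectors $y$ are real, with the conventions $y_0=y_n=0$ and $\nabla y_l=y_{l+1}-y_l$. The symbol $\lesssim$ denotes inequality up to an absolute constant.

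For $0\le l\le n$ and $\mu>0$, put $\lambda_l=l(n-l)$ and $\pi_l=\lambda_l/(\lambda_l+\mu)$. Define a symmetric matrix $X_\mu$ by
$$(X_\mu)_{jk}=\pi_j\pi_{j+1}\cdots\pi_k,\qquad j\le k .$$
We will show that the matrices
$$Y_\mu:=-\frac{d}{d\mu}\frac{X_\mu}{\mu},\qquad\mu\ge n+1,$$
satisfy both inequalities of Proposition \ref{matrix}, and that $\Delta^w$ lies in the closed convex cone which they generate. Primes denote derivatives in $\mu$.

\begin{lemma}\label{jacobi}
The matrix $X_\mu$ is invertible, and $J=J_\mu:=\mu X_\mu^{-1}$ has the quadratic form
$$J[y]=\sum_{l=0}^{n-1}\kappa_l(\nabla y_l)^2+\sum_{l=1}^{n-1}\mu v_ly_l^2,$$
where
$$\kappa_l=\mu+\frac{\lambda_l\lambda_{l+1}}{\lambda_l+\lambda_{l+1}+\mu},\qquad
v_l=\frac\mu{\lambda_l}-1+\sum_\pm\frac{\lambda_{l\pm1}}{\lambda_l+\lambda_{l\pm1}+\mu}.$$
If $\mu\ge n+1$, then
\begin{equation}\label{bounds}
\tfrac34\le\kappa_l'\le1,\qquad \frac1{6l}\le v_l\le(\mu v_l)'\le7v_l .
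\end{equation}
Consequently $0\le\mu J'\le7J$ and $Y_\mu=J^{-1}J'J^{-1}\ge0$.
\end{lemma}
\begin{proof}
We have $\kappa_l=\mu/(1-\pi_l\pi_{l+1})$. The tridiagonal matrix $J$ with the stated form has entries
$$J_{l,l+1}=-\kappa_l,\qquad J_{ll}=\frac\mu{\pi_l}+\pi_{l+1}\kappa_l+\pi_{l-1}\kappa_{l-1}=\frac{\kappa_l}{\pi_l}+\pi_{l-1}\kappa_{l-1}=\frac{\kappa_{l-1}}{\pi_l}+\pi_{l+1}\kappa_l .$$
These three expressions for $J_{ll}$ give $(JX_\mu)_{lk}=\mu\delta_{lk}$ for $l=k$, $l<k$ and $l>k$, respectively.

The bound on $\kappa_l'$ follows from $ab\le(a+b)^2/4$. The same inequality gives
$$\frac1{2\lambda_l}\le v_l'\le\frac1{\lambda_l}\qquad(\mu\ge0).$$
Put $m=n-l$ and $\lambda=\lambda_l=lm$. Then $\lambda_{l-1}+\lambda_{l+1}=2\lambda-2$ and $\lambda_{l-1}\lambda_{l+1}=(l^2-1)(m^2-1)$, so
$$-v_l|_{\mu=0}=\frac{\lambda^2-\lambda_{l-1}\lambda_{l+1}}{(\lambda+\lambda_{l-1})(\lambda+\lambda_{l+1})}\le\frac{l^2+m^2-1}{\lambda(3\lambda-2)}\le\frac{n+1}{3\lambda}.$$
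The last inequality is symmetric in $l$ and $m$. It reads $3m^2\le(m+2)(3m-2)$ if $l=1$, and it follows from $3lm-2\ge3\max(l,m)$ if $l,m\ge2$. For $\mu\ge n+1$ we conclude that
$$v_l\ge\frac{\mu}{2\lambda}-\frac{\mu}{3\lambda}=\frac\mu{6\lambda}\ge\frac1{6l},\qquad 0\le\mu v_l'\le\frac\mu\lambda\le6v_l .$$
This proves \eqref{bounds}. The last assertions follow, since $\kappa_l\ge\mu$.
\end{proof}

\begin{lemma}\label{cutoff}
There is an absolute constant $C_0\ge1$ such that $\Phi_MY_\mu\Phi_M\le C_0Y_\mu$ for all $M$ and all $\mu\ge n+1$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_M$ and $\phi_l=\chi(l/M)$, so that
$$|\nabla\phi_l|\lesssim\frac1{l+1},\qquad|\nabla\phi_l-\nabla\phi_{l-1}|\lesssim\frac1{l^2}.$$
Given $x$, put $y=J^{-1}x$ and $\xi=J^{-1}(J\Phi-\Phi J)y$. Then $Y_\mu[x]=J'[y]$ and $Y_\mu[\Phi x]=J'[\Phi y-\xi]$. By \eqref{bounds}, $\sum y_l^2/l\lesssim J'[y]$. Together with $\nabla(\Phi y)_l=\phi_{l+1}\nabla y_l+y_l\nabla\phi_l$, this gives $J'[\Phi y]\lesssim J'[y]$. It remains to bound $J'[\xi]$.

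Let $b_l=\kappa_l\nabla\phi_l$. From the formula for $\kappa_l$,
$$\kappa_l\le\mu+\lambda_l\le\mu(l+1),\qquad|\kappa_l-\kappa_{l-1}|\le|\lambda_{l+1}-\lambda_{l-1}|\le2\mu .$$
Hence
$$(l+1)b_l^2\lesssim\mu\kappa_l,\qquad l(b_l-b_{l-1})^2\lesssim\frac{\mu^2}{l}\lesssim\mu^2v_l .$$
By the Cauchy--Schwarz inequality,
\begin{align*}
J[\xi]&=\ip{\xi}{(J\Phi-\Phi J)y}=\sum_{l=1}^{n-1}y_l\,(b_l\xi_{l+1}-b_{l-1}\xi_{l-1})\\
&=\sum_{l=1}^{n-1}y_l\big(b_l\nabla\xi_l+b_{l-1}\nabla\xi_{l-1}+(b_l-b_{l-1})\xi_l\big)\lesssim J'[y]^{1/2}\big(\mu J[\xi]\big)^{1/2}.
\end{align*}
So $J[\xi]\lesssim\mu J'[y]$, and $J'[\xi]\le7J[\xi]/\mu\lesssim J'[y]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{matrix}]
We use the Rogers--Dougall sum \cite[(16.4.9)]{DLMF}: for $b+c+e-a<1$, away from poles,
\begin{multline*}
\sum_{m=0}^\infty\frac{a+2m}{a}\,\frac{(a)_m(b)_m(c)_m(e)_m}{m!\,(1+a-b)_m(1+a-c)_m(1+a-e)_m}\\
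=\frac{\Gamma(1+a-b)\Gamma(1+a-c)\Gamma(1+a-e)\Gamma(1+a-b-c-e)}{\Gamma(1+a)\Gamma(1+a-b-c)\Gamma(1+a-b-e)\Gamma(1+a-c-e)} .
\end{multline*}
For $1\le j\le k\le n-1$, take $(a,b,c,e)=(n,j,n-k,1-s)$. The right side becomes
$$\frac{\om_{n-j}\,\om_k}{\om_n\,\om_{k-j}}=1-\frac{\Delta^w_{jk}}{\om_n}.$$
Put $\mu_m=m(n+m)$, so that $\mu_m\ge n+1$ for $m\ge1$. Since $\lambda_l+\mu_m=(l+m)(n-l+m)$,
$$(X_{\mu_m})_{jk}=\frac{(j)_m(n-k)_m}{(k+1)_m(n-j+1)_m}.$$
The term $m=0$ of the sum is $1$, and we obtain
$$\frac{\Delta^w}{\om_n}=\sum_{m=1}^\infty c_mJ_{\mu_m}^{-1},\qquad c_m=(s-1)\frac{(n+2m)(n+1)_m(2-s)_{m-1}}{(m-1)!\,(n+s)_m}.$$
The partial sums of the coefficients are
$$\sigma_m:=c_1+\dots+c_m=(s-1)\frac{(n+1)_{m+1}(3-s)_{m-1}}{(m-1)!\,(n+s)_m}.$$
This follows by induction from the identity
$$(n+m+1)(m+1-s)-(m-1)(n+m+s-1)=(n+2m)(2-s).$$
In particular, every $\sigma_m$ is non-negative when $1\le s\le3$.

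Since $J_\mu^{-1}=X_\mu/\mu\to0$ as $\mu\to\infty$, summation by parts gives
$$\sum_{m=1}^Kc_mJ_{\mu_m}^{-1}=\sum_{m=1}^{K-1}\sigma_m\int_{\mu_m}^{\mu_{m+1}}Y_\mu\,d\mu+\sigma_K\int_{\mu_K}^\infty Y_\mu\,d\mu .$$
The matrices $A\ge0$ with $\Phi_MA\Phi_M\le C_0A$ form a closed convex cone. By Lemmas \ref{jacobi} and \ref{cutoff}, it contains $Y_\mu$ for all $\mu\ge n+1$. Letting $K\to\infty$, it contains $\Delta^w$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ARS} A. Aleman, S. Richter and C. Sundberg, \emph{Beurling's theorem for the Bergman space}, Acta Math. 177 (1996), 275--310.

\bibitem{AP} A. Arias and G. Popescu, \emph{Factorization and reflexivity on Fock spaces}, Integral Equations Operator Theory 23 (1995), 268--286.

\bibitem{AMS} M. L. Augat, R. T. W. Martin and E. Shamovich, \emph{Rings of non-commutative functions and their fields of fractions}, arXiv:2509.21270.

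\bibitem{BB} J. A. Ball and V. Bolotnikov, \emph{Hardy-space function theory, operator model theory, and dissipative linear systems: the multivariable, free-noncommutative, weighted Bergman-space setting}, arXiv:1906.02814.

\bibitem{DP} K. R. Davidson and D. R. Pitts, \emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras}, Proc. London Math. Soc. 78 (1999), 401--430.

\bibitem{DKSS} P. Duren, D. Khavinson, H. S. Shapiro and C. Sundberg, \emph{Contractive zero-divisors in Bergman spaces}, Pacific J. Math. 157 (1993), 37--56.

\bibitem{H1} H. Hedenmalm, \emph{A factorization theorem for square area-integrable analytic functions}, J. Reine Angew. Math. 422 (1991), 45--68.

\bibitem{H2} H. Hedenmalm, \emph{A factoring theorem for a weighted Bergman space}, St. Petersburg Math. J. 4 (1993), 163--174.

\bibitem{HZ} H. Hedenmalm and K. Zhu, \emph{On the failure of optimal factorization for certain weighted Bergman spaces}, Complex Variables Theory Appl. 19 (1992), 165--176.

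\bibitem{Ho} C. Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. 41 (1974), 693--710.

\bibitem{JMS} M. T. Jury, R. T. W. Martin and E. Shamovich, \emph{Blaschke-Singular-Outer factorization of free non-commutative functions}, Adv. Math. 384 (2021); arXiv:2001.04496.

\bibitem{JMS2} M. T. Jury, R. T. W. Martin and E. Shamovich, \emph{Non-commutative rational functions in the full Fock space}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2010.06585.

\bibitem{KS} P. Kumar and J. Sampat, \emph{Jordan jet theory: a spectral language for analytic zero-sets and factorization}, arXiv:2612.07345.

\bibitem{LXY} Z. Lin, S. Xu and T. Yu, \emph{The critical value for the Beurling-type theorem in weighted Bergman spaces}, arXiv:2609.36723.

\bibitem{Ol} A. Olofsson, \emph{Operator-valued Bergman inner functions as transfer functions}, St. Petersburg Math. J. 19 (2008), 603--623.

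\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Po} G. Popescu, \emph{Characteristic functions for infinite sequences of noncommuting operators}, J. Operator Theory 22 (1989), 51--71.

\bibitem{Sh1} S. Shimorin, \emph{Factorization of analytic functions in weighted Bergman spaces}, St. Petersburg Math. J. 5 (1994), 1005--1022.

\bibitem{Sh2} S. Shimorin, \emph{On Beurling-type theorems in weighted $l^2$ and Bergman spaces}, Proc. Amer. Math. Soc. 131 (2003), 1777--1787.

\end{thebibliography}

\end{document}
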